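\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
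\DeclareMathOperator{\sgn}{sgn}

\title{The subgroup lattices of the finite simple linear groups are not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the poset of proper nontrivial subgroups of a finite simple group $\PSL_n(q)$ has nonzero rational homology, with no restriction on the dimension, the field or the characteristic. For $n\geq 3$ the homology is found in an explicit degree, which is $2n-3$ when $q$ is an odd prime. The cycles come from Rognes' common basis complex.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\LL(G)$ be the poset of its proper nontrivial subgroups. Charles Kratzer and Jacques Th\'evenaz \cite{KT85} determined the homotopy type of $\LL(G)$ when $G$ is solvable. It is contractible if some normal subgroup has no complement, and a nonempty wedge of spheres otherwise. For arbitrary $G$, the poset $\LL(G)$ is contractible whenever the subgroup lattice is not complemented \cite{BW83}. This never happens for a simple group, by a theorem of Mauro Costantini and Giovanni Zacher \cite{CZ04}. We are therefore led to the following question:

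\medskip
\begin{center}
(Q) \quad Is \ $\widetilde{H}_*(\LL(G),\QQ)\neq 0$ \ for every nonabelian simple group $G$?
\end{center}
\medskip

This is the analogue, for the full subgroup lattice, of Quillen's conjecture on $p$-subgroups \cite{Qui78} and of Brown's question on cosets, answered in \cite{SW16}. Two standard tools for such problems fail here. The reduced Euler characteristic of $\LL(G)$ is the M\"obius number $\mu(1,G)$, which already vanishes for $\PSL_2(7)$ \cite{Hal36}. Smith theory gives no information either: if $G$ is simple and $1<P<G$, then the fixed poset $\LL(G)^P$ is contractible via $K\leq KP\geq P$.

Few nonsolvable groups have been treated. John Shareshian computed the homotopy type for many minimal simple groups \cite{Sha01} and for alternating groups of prime degree, and found nonzero homology for all symmetric groups \cite{Sha03}. Further small cases appear in \cite{KL09}. Emilio Pierro \cite{Pie20} describes the general nonsolvable problem as wide open, and shows that $\LL(G)$ is contractible for the almost simple groups $\PGL_2(p^{2^a})$ with $p$ odd and $a\geq 1$. We know of no earlier result on (Q) for groups of Lie type of unbounded rank.

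Our main result answers (Q) for all linear groups.

\begin{mainthm}\label{thm:A}
If $G=\PSL_n(q)$ is simple, then $\widetilde{H}_*(\LL(G),\QQ)\neq 0$. In particular, $\LL(G)$ is not contractible.
\end{mainthm}

The proof also locates the homology. Write $\omega(f)$ for the number of distinct primes dividing $f$.

\begin{mainthm}\label{thm:B}
Let $n\geq 3$ and $q=p^f$ with $p$ prime. Put $w=\omega(f)-1$ if $p=2$ and $f$ is squarefree, and $w=\omega(f)$ otherwise. Then
\[ \widetilde{H}_{2n-3+w}(\LL(\PSL_n(q)),\QQ)\neq 0. \]
If $q$ is an odd prime, this space has dimension at least $|\GL_n(q)|/\big(n(q^n-1)\big)$.
\end{mainthm}

We do not settle (Q) for the other groups of Lie type or for the sporadic groups. For alternating groups it follows from the elementary Lemma \ref{lm:facet}.

\subsection*{Strategy of the proof}
We start from a poset $\PP(V)$ of decompositions and flags of the natural module $V$. It is a model of the common basis complex of \cite{Rog92}, and it has nonzero homology in its top degree $2n-3$ by a theorem of Jeremy Miller, Peter Patzt and Jennifer Wilson \cite{MPW}. Taking stabilisers maps $\PP(V)$ to $\LL(G)$. The difficulty is that the simplices in the image are far from maximal, and $G$ has too many irreducible subgroups to list.

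We therefore sort subgroups $K$ by a normal subgroup $D(K)$ generated by transvections. After adjoining the building, all $K$ with $D(K)$ nontrivial and reducible can be discarded, equivariantly for $\operatorname{Aut}(G)$. In what remains, our cycles pass through simplices that are maximal up to enlarging subgroups of a torus, and this gives cocycles that detect them. If $D(K)$ is irreducible, it is a classical group over a subfield, apart from one exception in dimension $2$. The symplectic and unitary groups are harmless by equivariance. The linear groups over subfields bound the cycles in many different ways, and the resulting relations give homology $w$ degrees higher.

Two of these devices come from the study of $p$-subgroup posets. Detecting a cycle by a maximal simplex goes back to \cite{Qui78,AS93}. Attaching subgroups to the building along their fixed subcomplexes is a technique of Kevin Piterman \cite{Pit24,Pit26}. There, field automorphisms raise the degree much as subfield subgroups do here.

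Section 2 collects the facts we need on posets, on $\PP(V)$ and on transvections. Section 3 proves the homotopy equivalences, and Section 4 proves Theorems \ref{thm:A} and \ref{thm:B}.

\section{Preliminaries}

All groups, posets and fields other than $\QQ$ are finite. Homology and cohomology have rational coefficients.

\subsection*{Posets and simplicial complexes}
We identify a poset with its order complex. Order-preserving and order-reversing maps induce simplicial maps, and comparable maps are homotopic. In particular, a poset is contractible if it has an order-preserving self-map $g$ and an element $x_0$ with $x\leq g(x)\geq x_0$ for all $x$. We use the carrier lemma, the nerve theorem and Quillen's fibre theorem as stated in \cite[Section 10]{Bj95}, together with the next two results.

\begin{theorem}[{\cite{BW83}}]\label{thm:BW}
Let $x$ lie in the proper part of a lattice. Removing all complements of $x$ from the proper part leaves a contractible poset.
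\end{theorem}

\begin{theorem}[{\cite[II.2]{tD87}}]\label{thm:whitehead}
Let a group $\Gamma$ act on a poset $X$, and let $X_0$ be an invariant subposet. If $X_0^\Theta\hookrightarrow X^\Theta$ is a homotopy equivalence for every $\Theta\leq\Gamma$, then there is a $\Gamma$-equivariant retraction of the geometric realisation of $X$ onto that of $X_0$.
\end{theorem}

The following lemma will handle some degenerate cases.

\begin{lemma}\label{lm:facet}
Suppose that $g_1,\dots,g_k$ generate a group $G$, with $k\geq 2$, and that no proper subset of them does. If the chain $1<\gen{g_1}<\gen{g_1,g_2}<\dots<G$ cannot be refined, then $\widetilde{H}_{k-2}(\LL(G))\neq 0$.
\end{lemma}

\begin{proof}
The map $S\mapsto\gen{g_i : i\in S}$ embeds the proper part of a Boolean lattice, which is a $(k-2)$-sphere, in $\LL(G)$. Its fundamental cycle involves a maximal simplex of $\LL(G)$, so it is not a boundary.
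\end{proof}

For instance, the $3$-cycles $(1\,2\,i)$ and the chain $A_3<A_4<\dots<A_k$ show that $\widetilde{H}_{k-4}(\LL(A_k))\neq 0$.

\subsection*{Decompositions and flags}
From now on $F=\FF_q$ has characteristic $p$, the space $V=F^n$ has dimension $n\geq 2$, and
\[ m:=2n-3,\qquad [n]_q:=(q^n-1)/(q-1). \]
A \emph{flag} is a possibly empty chain of proper nonzero subspaces. A \emph{decomposition} is a set of nonzero subspaces whose direct sum is $V$, and a \emph{frame} is a decomposition into lines. A subspace is \emph{adapted} to a frame if it is a sum of some of its lines.

\begin{definition}
Let $\PP(V)$ be the set of pairs $(\pi,\sigma)\neq(\{V\},\emptyset)$, where $\pi$ is a decomposition, $\sigma$ is a flag, and all members of $\pi\cup\sigma$ are adapted to a common frame. Put $(\pi,\sigma)\leq(\pi',\sigma')$ if $\pi'$ refines $\pi$ and $\sigma\subseteq\sigma'$.
\end{definition}

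A maximal chain is built from $(\{V\},\emptyset)$ by $n-1$ steps that split a part in two and $n-1$ steps that add a subspace to the flag. Thus $\PP(V)$ is pure of dimension $m$, and $Z(V):=\widetilde{H}_m(\PP(V))$ is its space of $m$-cycles.

The next proposition is known for closely related posets \cite{BPW,HHS}; see also \cite{PSW}. We include a proof for this model.

\begin{proposition}\label{prop:dimension}
We have $\dim Z(V)=|\PGL_n(q)|/(n[n]_q)$.
\end{proposition}

\begin{proof}
The common basis complex has as simplices the sets of proper nonzero subspaces adapted to a common frame. Its reduced homology is concentrated in degree $m$ by \cite[Theorem 1.2]{MPW}. We first show that it is homotopy equivalent to $\PP(V)$.

Cover both complexes by the subcomplexes adapted to a given frame. For a nonempty set of frames, the subspaces adapted to all of them form a distributive lattice $\Lambda$. In both covers, the corresponding intersection is empty exactly when $\Lambda=\{0,V\}$. Suppose that it is nonempty. In the common basis complex it is a simplex. If $\Lambda$ has a complemented element other than $0$ and $V$, there is a finest decomposition $\pi_\Lambda\neq\{V\}$ with parts in $\Lambda$, and the intersection in $\PP(V)$ is contractible via $(\pi,\sigma)\leq(\pi_\Lambda,\sigma)\geq(\pi_\Lambda,\emptyset)$. Otherwise it is the barycentric subdivision of the proper part of $\Lambda$, which is contractible by Theorem \ref{thm:BW}. The nerve theorem now gives the equivalence.

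It remains to compute the reduced Euler characteristic. Let $\pi$ have parts of dimensions $n_1,\dots,n_k$. The interval from $(\{V\},\emptyset)$ to $(\pi,\sigma)$ is the product of a dual partition lattice and a Boolean lattice, with M\"obius number $(-1)^{k-1}(k-1)!\,(-1)^{|\sigma|}$. For fixed $\pi$, the flags $\sigma$ are the chains in the proper part of the product of the subspace lattices of the parts. Hence
\[ \widetilde{\chi}(\PP(V))=\sum_{\pi}(-1)^{k-1}(k-1)!\prod_{i=1}^k(-1)^{n_i}q^{\binom{n_i}{2}}. \]
There are $|\GL_n(q)|/\prod_i|\GL_{n_i}(q)|$ ordered decompositions with these dimensions. So $\widetilde{\chi}(\PP(V))/|\GL_n(q)|$ is the coefficient of $t^n$ in $\log e(t)$, where
\[ e(t)=\sum_{a\geq 0}\frac{t^a}{(1-q)\cdots(1-q^a)}. \]
Since $e(qt)=(1-t)e(t)$, this coefficient is $-1/(n(q^n-1))$.
\end{proof}

For an ordered basis $e_1,\dots,e_n$ and $1\leq i<n$, put
\begin{align*}
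\pi_i&=\{\gen{e_1},\dots,\gen{e_i},\gen{e_{i+1},\dots,e_n}\},\\
\sigma_i&=\{\gen{e_1},\gen{e_1,e_2},\dots,\gen{e_1,\dots,e_i}\}.
\end{align*}
The \emph{standard chain} of this basis is the maximal chain
\begin{equation}\label{eq:standard}
(\pi_1,\emptyset)<\dots<(\pi_{n-1},\emptyset)<(\pi_{n-1},\sigma_1)<\dots<(\pi_{n-1},\sigma_{n-1}).
\end{equation}

\begin{lemma}\label{lm:standard}
Every nonzero $z\in Z(V)$ has a nonzero coefficient on some standard chain.
\end{lemma}

\begin{proof}
If a chain with $m$ elements lies in exactly two maximal chains, their coefficients in $z$ are opposite. This applies when we interchange two consecutive steps that are not both splittings. It also applies when the last step adds a subspace and we replace that subspace by the only other choice adapted to the frame. These moves connect any two maximal chains with the same sequence of decompositions. So, up to sign, a coefficient depends only on that sequence.

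Fix a frame occurring in $z$, and fix a way of adding a full flag after reaching it. The coefficients then form a nonzero top-dimensional cycle in the proper part of the lattice of partitions of the $n$ lines. If $n\geq 3$, the complements of $\{1,\dots,n-1\}\mid\{n\}$ are the partitions whose only nonsingleton block is some $\{i,n\}$. By Theorem \ref{thm:BW} the cycle involves one of them, and its link there is a nonzero top-dimensional cycle for partitions of an $(n-1)$-set. By induction, the cycle involves a chain in which one block absorbs the other lines one at a time. Read backwards, this chain is $\pi_1,\dots,\pi_{n-1}$ for a suitable ordered basis.
\end{proof}

\subsection*{Group theory preliminaries}
Put $G=\PSL(V)$ and $\hG=\PGL(V)$. Let $\Gamma$ be $\mathrm{P\Gamma L}(V)$, extended by the inverse transpose automorphism if $n\geq 3$. It acts compatibly on $\hG$ and on the set of subspaces. For $n\geq 3$, we call the elements of $\Gamma$ that reverse inclusion \emph{dualities}. For $n=2$ there are none.

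A \emph{root subgroup} consists of $1$ and the transvections with a given centre and axis. We identify it with its image in $\hG$.

\begin{definition}
For $K\leq\hG$, let $D(K)$ be the group generated by the intersections $K\cap Q$, where $Q$ runs over the root subgroups with $|K\cap Q|\geq 3$.
\end{definition}

We also write $D(K)$ for the subgroup of $\SL(V)$ generated by the same transvections, as each group determines the other. The operator $D$ is order-preserving, idempotent and $\Gamma$-equivariant. In particular, $K$ normalises $D(K)$.

\begin{theorem}\label{thm:kantor}
Suppose that $D(K)$ is irreducible on $V$. Then one of the following holds in a suitable basis:
\begin{enumerate}
\item $D(K)=\SL_n(E)$ for a subfield $E\subseteq F$ with $|E|>2$;
\item $n=2$, $p=3$ and $D(K)=\SL_2(5)\leq\SL_2(9)$;
\item $n\geq 3$ and $D(K)$ is the natural symplectic or special unitary group over a subfield of $F$.
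\end{enumerate}
\end{theorem}

\begin{proof}
The irreducible groups generated by transvections are classified in \cite{Kan79}; we use the statement in \cite[Theorem 1.4]{Ebe23}. The groups on that list not named above all have $p=2$. They are the orthogonal groups, the monomial groups, $\SL_n(2)$ and symmetric groups inside it, $3\cdot A_6<\SL_3(4)$, and $3\cdot\mathrm{P}\Omega_6^{-,\pi}(3)<\SU_6(2)$.

None of these contains three elements of a root subgroup. In the orthogonal and monomial groups a transvection is determined by its centre. The root subgroups of $\SL_n(2)$ and $\SU_6(2)$ have order $2$. Finally, $3\cdot A_6$ preserves a hyperoval, whereas the nontrivial orbits of a root subgroup of $\SL_3(4)$ consist of four collinear points.
\end{proof}

We call $K$ \emph{linear} in cases (1) and (2), and then write $E(K)$ for the field generated by the traces of $D(K)$. This field is $E$ in case (1) and $\FF_9$ in case (2).

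For a subfield $E$, an \emph{$E$-form} of $V$ is the $E$-span of a basis, taken up to multiplication by $F^\times$. There are $|\PGL_n(q)|/|\PGL_n(E)|$ of them. If $W$ is an $E$-form, we write $G_W$ for its stabiliser in $G$, and $E'W$ for its span over a larger subfield $E'$. Extension of scalars identifies $\PP(W)$ with a subposet of $\PP(V)$ of the same dimension. Hence $Z(W)\subseteq Z(E'W)\subseteq Z(V)$.

\begin{lemma}\label{lm:linear}
The following hold.
\begin{enumerate}
\item In case (3) of Theorem \ref{thm:kantor}, some duality centralises $K$.
\item Every overgroup in $\hG$ of a linear subgroup is linear.
\item Let $W$ be an $E$-form, let $K\leq G_W$ be linear, and let $K\leq K'\leq G$. For $E\subseteq E'\subseteq F$, we have $K'\leq G_{E'W}$ if and only if $E(K')\subseteq E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The invariant form gives a duality $\theta$ centralising $D(K)$. Then $[K,\theta]\leq C_{\hG}(D(K))$. This centraliser is trivial, because $D(K)$ is absolutely irreducible and a matrix commuting with a transvection modulo scalars commutes with it.

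(2) In a symplectic or unitary group the centre of a transvection determines its axis. This fails in $\SL_n(E)$ for $n\geq 3$.

(3) If $K'\leq G_{E'W}$, then the transvections in $K'$ lie in $\SL(E'W)$, so $E(K')\subseteq E'$. For the converse, $D(K')$ preserves an $E'$-form by Theorem \ref{thm:kantor}. An absolutely irreducible group preserves at most one $E'$-form, by the Noether--Deuring theorem and Schur's lemma. Applied to $D(K)$, this shows that the form is $E'W$. Applied to $D(K')$, it shows that $K'$ stabilises the form.
\end{proof}

\section{Homotopy equivalences}

In this section $q>2$. Let $\RR$ be the poset of nontrivial subgroups $H\leq\hG$ such that $D(H)$ is reducible on $V$. This includes the case $D(H)=1$. We adjoin the building to $\RR$, and then remove every $H$ with $D(H)\neq 1$.

\begin{definition}
Let $X$ be the poset of pairs $(H,\sigma)\neq(1,\emptyset)$, where $H\in\RR\cup\{1\}$ and $\sigma$ is a flag fixed by $H$, ordered componentwise. Let $X_0$ be the subposet of pairs with $D(H)=1$.
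\end{definition}

The group $\Gamma$ acts on $X$ and preserves $X_0$. We regard $\RR$ as a subposet of $X$ via $H\mapsto(H,\emptyset)$. Let $\mathcal{B}$ be the poset of nonempty flags, that is, the face poset of the building.

\begin{lemma}\label{lm:centre}
Let $D=D(K)$ for some $K\leq\hG$, and suppose that $V$ is not a semisimple $D$-module. If $D\leq A\leq N_\Gamma(D)$, then $\mathcal{B}^A$ is contractible.
\end{lemma}

\begin{proof}
This is the usual convexity argument; compare \cite{Ser05}. Let $S$ and $R$ be the socle and the radical of the $D$-module $V$. Then $0\neq S\cap R\leq S+R\neq V$. An element of $A$ fixes $S$ and $R$ or interchanges them. So $A$ fixes the barycentre $b$ of the simplex $\{S\cap R,S+R\}$.

A nonzero submodule of $R$ has no invariant complement, so $D$ fixes no point opposite to $b$. Give the building its spherical metric, for which $\Gamma$ acts by isometries. Every $A$-fixed point is then joined to $b$ by a unique geodesic. This geodesic is $A$-fixed and depends continuously on the point, which gives a contraction.
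\end{proof}

For a decomposition $\pi$, let $T_\pi\leq\hG$ be the image of the group of maps that are scalar on each part of $\pi$. It is a $p'$-group. Since $q>2$, its common eigenspaces are exactly the parts of $\pi$.

\begin{theorem}\label{thm:retraction}
There is a $\Gamma$-equivariant retraction $\rho$ of the realisation of $X$ onto that of $X_0$.
\end{theorem}

\begin{proof}
Fix $\Theta\leq\Gamma$. By Theorem \ref{thm:whitehead}, we must show that $X_0^\Theta\hookrightarrow X^\Theta$ is a homotopy equivalence. Filter $X^\Theta$ by the order of $D(H)$. For a $\Theta$-invariant group $D\in\RR$ with $D(D)=D$, put
\begin{align*}
Y&=\{(H,\sigma)\in X^\Theta : H\leq N_{\hG}(D),\ D(HD)=D,\ D\text{ fixes }\sigma\},\\
Y^-&=\{(H,\sigma)\in Y : D(H)\neq D\}.
\end{align*}
Thus $Y$ consists of the elements of $X^\Theta$ lying below a pair $(K,\sigma')\in X^\Theta$ with $D(K)=D$. Each stage of the filtration is obtained from the previous one by attaching complexes $Y$ along $Y^-$, and two of these meet only in the previous stage. So it suffices to prove that $Y$ and $Y^-$ are contractible. For $Y$ we have $(H,\sigma)\leq(HD,\sigma)\geq(D,\emptyset)$. For $Y^-$ there are two cases.

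\medskip\noindent
\textbf{Case 1.} $V$ is not a semisimple $D$-module.

Let $Y'\subseteq Y^-$ consist of the pairs with $\sigma\neq\emptyset$. For $(H,\emptyset)\in Y^-$, the poset of elements of $Y'$ above it deformation retracts, via $(H',\sigma)\geq(H,\sigma)$, onto a copy of $\mathcal{B}^{HD\Theta}$. This is contractible by Lemma \ref{lm:centre}. Hence $Y'\simeq Y^-$ by the fibre theorem. In turn, $Y'$ deformation retracts via $(H,\sigma)\geq(1,\sigma)$ onto the contractible poset $\mathcal{B}^{D\Theta}$.

\medskip\noindent
\textbf{Case 2.} $V$ is a semisimple $D$-module.

A transvection acts nontrivially on only one summand of an invariant direct sum. So the nontrivial simple summands of $V$ are pairwise nonisomorphic, and they have dimension at least $2$. Let $\pi$ be the decomposition into isotypic components. Since $D\neq 1$ is reducible, $T_\pi\neq 1$. The group $T_\pi$ is normalised by $N_\Gamma(D)$ and fixes every $D$-invariant subspace.

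We claim that
\begin{equation}\label{eq:saturation}
D(HT_\pi)=D(H)\quad\text{for all }H\leq N_{\hG}(D).
\end{equation}
Let $x\in HT_\pi$ be a transvection. It permutes the parts of $\pi$ and stabilises $C_V(D)$. Since $x-1$ has rank one, it cannot move a part of dimension at least $2$. So $x$ centralises $T_\pi$. Write $x=ht$ with $h\in H$ and $t\in T_\pi$. Then $x$ is the $p$-part of $h=xt^{-1}$, and so $x\in H$. This proves the claim.

Applying \eqref{eq:saturation} to $H$ and to $HD$, we see that $(H,\sigma)\in Y^-$ implies $(HT_\pi,\sigma)\in Y^-$. Therefore $(H,\sigma)\leq(HT_\pi,\sigma)\geq(T_\pi,\emptyset)$ contracts $Y^-$.
\end{proof}

There are two natural maps from $\PP(V)$ to $X$. The first is the order-preserving map
\[ \iota:\PP(V)\to X_0,\qquad \iota(\pi,\sigma)=(T_\pi,\sigma). \]
The second is the order-reversing map $\beta:\PP(V)\to\RR$ that sends $(\pi,\sigma)$ to the subgroup of $\hG$ fixing every member of $\pi\cup\sigma$. This subgroup is reducible, and it is nontrivial because it contains $T_{\pi'}$ for some frame $\pi'$.

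\begin{lemma}\label{lm:twomaps}
The maps $\iota$ and $\beta$ are homotopic as maps to $X$.
\end{lemma}

\begin{proof}
To a chain $x_0<\dots<x_k=(\pi,\sigma)$ assign the subposet
\[ \{(H,\tau)\in X : H\leq\beta(x_0),\ \tau\subseteq\sigma\}. \]
It grows with the chain. It contains all $\iota(x_i)$ and $\beta(x_i)$, since $T_\pi\leq\beta(x_k)\leq\beta(x_0)$. It is contractible via $(H,\tau)\leq(\gen{H,\beta(x_k)},\tau)\geq(\beta(x_k),\emptyset)$. Now apply the carrier lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection*{Step 1: the setup}
Let $G=\PSL_n(q)$ be simple, with $q=p^f$. We first settle three degenerate cases by Lemma \ref{lm:facet}.

Suppose that $q=2$. Take the $2n-2$ elementary matrices $x_{12},x_{21},x_{23},x_{32},\dots$, in this order. Omitting any one of them leaves a reducible group. The chain they generate is made of the maximal inclusions $\SL_k(2)<2^k{:}\SL_k(2)<\SL_{k+1}(2)$. Hence $\widetilde{H}_{2n-4}(\LL(G))\neq 0$, which is Theorem \ref{thm:B} with $w=-1$.

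If $(n,q)=(2,9)$, then $G\cong A_6$, which was treated after Lemma \ref{lm:facet}.

Suppose that $n=2$, $p=3$ and $f=r_1\cdots r_k$ is odd and squarefree, with the $r_i$ prime. Take $x_{12}(1)$, $x_{21}(1)$ and the elements $\diag(a_i,a_i^{-1})$, where $a_i$ generates $\FF_{3^{r_i}}^\times$. Omitting one of them leaves a group that is reducible or lies in a subfield subgroup. The chain
\[ 1<C_3<\PSL_2(3)<\PSL_2(3^{r_1})<\PSL_2(3^{r_1r_2})<\dots<G \]
cannot be refined, by Dickson's list of subgroups \cite[II.8.27]{Hup67}.

We exclude these three cases from now on. Let $I$ be the set of primes dividing $f$, except that we omit one of them if $p=2$ and $f$ is squarefree. Write $I=\{r_1,\dots,r_w\}$; this agrees with the value of $w$ in Theorem \ref{thm:B}. For $S\subseteq I$, let $F_S$ be the subfield with $[F:F_S]=\prod_{r\in I\setminus S}r$. Put
\[ E_j=F_{\{r_1,\dots,r_{j-1}\}}\quad(1\leq j\leq w+1),\qquad q_1=|E_1|. \]
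Then $E_{w+1}=F$ and $q_1\geq 3$. We shall prove that $\widetilde{H}_{m+w}(\LL(G))\neq 0$.

\subsection*{Step 2: a cocycle on \texorpdfstring{$X_0$}{X0}}
Fix an ordered basis, and write $y_0<\dots<y_m$ for its standard chain \eqref{eq:standard}. Let $T\leq\hG$ be the diagonal subgroup, and let $U$ be the group of upper unitriangular matrices. For $H\leq T$, let $\pi(H)$ be the decomposition into common eigenspaces of $H$. On the downward closed subposet
\[ \mathcal{T}=\{(H,\sigma)\in X_0 : H\leq T,\ \sigma\subseteq\sigma_{n-1}\} \]
we have the order-preserving map $\varepsilon(H,\sigma)=(\pi(H),\sigma)$ to $\PP(V)$.

Call a chain $x_0<\dots<x_m$ in $X_0$ \emph{special} if $x_i\in\mathcal{T}$ and $\varepsilon(x_i)=y_i$ for all $i$. Let $c_0$ be the $m$-cochain equal to $1$ on special chains and to $0$ on all others. In a special chain we have $x_{i-1}=(H_i,\emptyset)$ with $\pi(H_i)=\pi_i$ for $1\leq i<n$.

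\begin{lemma}\label{lm:special}
Let $x_0<\dots<x_m$ be special.
\begin{enumerate}
\item Every element of $X_0$ above $x_m$ lies in $\mathcal{T}$.
\item No duality fixes both $x_0$ and $x_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Such an element has the form $(K,\sigma_{n-1})$, where $K\leq UT$ contains every $H_i$ and $D(K)=1$. Suppose that $K\cap U\neq 1$. Take the least $i$ for which some $u\in K\cap U$ has a nonzero off-diagonal entry in row $i$. Since $\pi(H_i)=\pi_i$, there is $h=\diag(*,\dots,*,t,1,\dots,1)\in H_i$ with $t\neq 1$ in position $i$. In block form, with $v\neq 0$,
\[ u=\begin{pmatrix}1_{i-1}&0&0\\0&1&v\\0&0&u'\end{pmatrix},\qquad
x:=huh^{-1}u^{-1}=\begin{pmatrix}1_{i-1}&0&0\\0&1&(t-1)vu'^{-1}\\0&0&1_{n-i}\end{pmatrix}. \]
Thus $x$ and $hxh^{-1}$ are distinct transvections of $K$ in one root subgroup. This contradicts $D(K)=1$.

So $K\cap U=1$, and $K$ is abelian. The unitriangular factor of any element of $K$ then commutes with $H_{n-1}$, whose common eigenspaces are the lines $\gen{e_i}$. Hence $K\leq T$.

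(2) Such a duality normalises $H_1$ and sends $\gen{e_1}$ to $\gen{e_1,\dots,e_{n-1}}$. The first subspace has exactly one $H_1$-invariant complement. The second has $q^{n-2}>1$ of them, a contradiction.
\end{proof}

It follows that $c_0$ is a cocycle. Indeed, a chain with $m+2$ elements that has a special face lies in $\mathcal{T}$, by part (1). Its image under $\varepsilon$ contains the maximal chain $y_0<\dots<y_m$, so exactly one term is repeated. The chain therefore has exactly two special faces, and they occur with opposite signs in its boundary.

Moreover, $\varepsilon\iota$ is the identity where defined. So, for $z\in Z(V)$, the number $c_0(\iota_*z)$ is the coefficient of $y_0<\dots<y_m$ in $z$.

\subsection*{Step 3: the symplectic and unitary subgroups}
Let $\NN$ be the poset of nontrivial subgroups of $\hG$ that are not linear. It contains $\RR$, and it is downward closed by Lemma \ref{lm:linear}(2).

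\begin{proposition}\label{prop:injective}
The map $\beta_*:Z(V)\to\widetilde{H}_m(\NN)$ is injective.
\end{proposition}

\begin{proof}
Let $0\neq z\in Z(V)$. By Lemma \ref{lm:standard}, we can choose the basis in Step 2 so that $c_0(\iota_*z)\neq 0$.

Let $\CC$ consist of the nontrivial subgroups of the groups $K$ in case (3) of Theorem \ref{thm:kantor}. Then $\NN$ is the union of the downward closed subposets $\RR$ and $\CC$. Let $\Sigma$ be the subcomplex of $X_0$ formed by the chains that are fixed by some duality. By Lemma \ref{lm:special}(2), the cocycle $c_0$ vanishes on $\Sigma$. By Lemma \ref{lm:linear}(1), each chain in $\RR\cap\CC$ is fixed by a duality, so the equivariant retraction $\rho$ maps $\RR\cap\CC$ into $\Sigma$. We obtain homomorphisms
\[ H^m(X_0,\Sigma)\xrightarrow{\ \rho^*\ }H^m(\RR,\RR\cap\CC)\cong H^m(\NN,\CC)\longrightarrow H^m(\NN). \]
The image of $[c_0]$ is a class on $\NN$ that restricts to $\rho^*[c_0]$ on $\RR$. By Lemma \ref{lm:twomaps}, its value on $\beta_*z$ is $c_0(\iota_*z)\neq 0$.
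\end{proof}

\subsection*{Step 4: choosing the cycle}
For $S\subseteq I$, let $\WW_S$ be the set of $F_S$-forms of $V$. The inclusions $Z(W)\subseteq Z(F_{\{r\}}W)$ define a linear map
\begin{equation}\label{eq:kernel}
\bigoplus_{W\in\WW_\emptyset}Z(W)\longrightarrow\bigoplus_{r\in I}\ \bigoplus_{W'\in\WW_{\{r\}}}Z(W').
\end{equation}
By Proposition \ref{prop:dimension}, the source has dimension $|\hG|/(n[n]_{q_1})$ and the target has dimension $\sum_{r\in I}|\hG|/(n[n]_{q_1^r})$. Since $q_1\geq 3$,
\[ \sum_{r\in I}\frac{[n]_{q_1}}{[n]_{q_1^r}}\leq\frac32\sum_{r\geq 2}q_1^{-(r-1)(n-1)}\leq\frac34. \]
So the kernel of \eqref{eq:kernel} contains a nonzero element $(z_W)_W$. Fix $W_1$ with $z_{W_1}\neq 0$.

Let $\WW$ be the union of the sets $\WW_S$ with $S\neq I$, ordered by extension of scalars. Define a simplicial complex $J$ on the vertex set $\PP(V)\sqcup\WW$. Its simplices are the sets $a\cup b$, where $b$ is a chain in $\WW$ and $a$ is a chain in $\PP(\min b)$, with the convention $\min\emptyset=V$.

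For $W\in\WW_\emptyset$ and a permutation $\tau$ of $\{1,\dots,w\}$, let $b(W,\tau)$ be the chain of the $w$ forms $F_SW$, where $S=\{r_{\tau(1)},\dots,r_{\tau(j-1)}\}$ and $1\leq j\leq w$. Consider the $(m+w)$-chain
\[ \zeta=\sum_{W\in\WW_\emptyset}\sum_{\tau}\sgn(\tau)\;z_W*b(W,\tau), \]
where $*$ denotes the join. If $w=0$, this is just $z_V$.

We check that $\zeta$ is a cycle. Each $z_W$ is a cycle. For $j\geq 2$, the terms omitting the $j$-th form cancel in pairs on interchanging $\tau(j-1)$ and $\tau(j)$. After omitting the first form, the remaining chain of forms depends on $W$ only through $F_{\{r_{\tau(1)}\}}W$. These terms sum to zero because $(z_W)_W$ lies in the kernel of \eqref{eq:kernel}.

Next we map $J$ to $\LL(G)$. For a nonempty simplex $a\cup b$, put
\[ s(a\cup b)=\begin{cases}G_{\min b}\cap\beta(\max a)&a\neq\emptyset,\\ G_{\min b}&a=\emptyset.\end{cases} \]
If $a=\emptyset$, this is a proper linear subgroup of $G$. If $a\neq\emptyset$, it is reducible, and we claim that it is nontrivial. Choose a basis of $\min b$ adapted to $\max a$. The group contains $\diag(t,t^{-1},1,\dots,1)$ for all $t\in E_1^\times$, and one of these is nonscalar unless $n=2$ and $q_1=3$. In that case $f$ is squarefree, and hence even by Step 1. Then $-1$ is a square in $F$, and the group contains $\diag(1,-1)$.

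The map $s$ reverses inclusions. It therefore sends the barycentric subdivision of $\zeta$ to an $(m+w)$-cycle $\zeta'$ of $\LL(G)$.

\subsection*{Step 5: a cocycle on \texorpdfstring{$\LL(G)$}{L(G)}}
Put $G_j=G_{E_jW_1}$, so that $G_1<\dots<G_{w+1}=G$. Define the \emph{level} of $K\in\LL(G)$ to be $0$ if $K$ is not linear, and otherwise to be the least $j$ with $K\leq G_j$. By Lemma \ref{lm:linear}(2), the level is order-preserving.

\medskip\noindent
\textbf{Claim.} No chain in $\LL(G)$ contains subgroups of all the levels $1,\dots,w+1$.

\begin{proof}
Suppose that $K_1<\dots<K_{w+1}$, where $K_j$ has level $j$. By Lemma \ref{lm:linear}(3), we have $E(K_j)\subseteq E_j$ for all $j$, and $E(K_j)\not\subseteq E_{j-1}$ for $j\geq 2$. Hence, for $j\geq 2$, the degree of $E(K_j)$ over $\FF_p$ is divisible by the full $r_{j-1}$-part of $f$. If a prime $r$ was omitted from $I$, then $E_1=\FF_{2^r}$, and $E(K_1)=E_1$ because $|E(K_1)|>2$.

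The fields $E(K_j)$ increase with $j$, so $E(K_{w+1})=F$. As $(n,q)\neq(2,9)$, Theorem \ref{thm:kantor} gives $K_{w+1}=G$, a contradiction.
\end{proof}

By Proposition \ref{prop:injective}, there is an $m$-cocycle $c$ on $\NN$ with $c(\beta_*z_{W_1})\neq 0$. Define an $(m+w)$-cochain $c'$ on $\LL(G)$ as follows. If $H_0,\dots,H_m$ have level $0$ and each $K_j$ has level $j$, put
\[ c'(H_0<\dots<H_m<K_1<\dots<K_w)=c(H_0<\dots<H_m). \]
On all other chains put $c'=0$.

Then $c'$ is a cocycle. To see this, take a chain obtained from one of the displayed form by inserting one subgroup. By the Claim, the new subgroup has level at most $w$. If its level is $0$, the coboundary of $c'$ on this chain is a value of $\delta c$, which is zero. Otherwise exactly two faces have the required levels. They omit adjacent subgroups, so their contributions cancel.

\subsection*{Final step: evaluating \texorpdfstring{$c'$}{c'} on \texorpdfstring{$\zeta'$}{the cycle}}
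Consider a simplex $a\cup b(W,\tau)$ occurring in $\zeta$. The top-dimensional simplices of its subdivision correspond to the orders in which its vertices can be removed, one at a time. The subgroup that $s$ assigns to a face has level $0$ exactly when the face meets $a$.

So a nonzero value of $c'$ requires that the $m+1$ vertices of $a$ be removed first. The remaining $w$ faces must then have levels $1,\dots,w$. By Lemma \ref{lm:linear}(3) and the uniqueness of invariant forms, this happens precisely when $W=W_1$, the permutation $\tau$ is the identity, and the forms are removed in increasing order. Therefore
\[ c'(\zeta')=\pm c(z'), \]
where $z'$ is the image of the subdivision of $z_{W_1}$ under $a\mapsto G_1\cap\beta(\max a)$.

This map is homotopic in $\NN$ to $a\mapsto\beta(\max a)$, since the two are comparable. Also $a\mapsto\max a$ is the standard homotopy equivalence from the subdivision of $\PP(V)$ to $\PP(V)$. Hence
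\[ c'(\zeta')=\pm c(\beta_*z_{W_1})\neq 0, \]
and so $\widetilde{H}_{m+w}(\LL(G))\neq 0$.

Finally, let $q$ be an odd prime, so that $w=0$. The argument above applies to every nonzero $z_V\in Z(V)$, and $\zeta'$ depends linearly on $z_V$. Thus $Z(V)$ embeds in $\widetilde{H}_m(\LL(G))$, and Proposition \ref{prop:dimension} gives the stated lower bound. Theorems \ref{thm:A} and \ref{thm:B} follow. \qed

\end{document}
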